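# On the Testability of Circuits with Untrusted Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every Boolean circuit of size $n$ can be compiled into one of size $O(n)$ whose correctness is certified by $O(\log n)$ test inputs, even if an adversary who knows the tests replaces every gate by a function of its choice. No component is trusted. When the circuit has at least $3\log n$ inputs, the compiler adds just one input and one output. A second construction detects every harmful replacement with constant probability from a single random test. This settles the problem of efficiently testable circuits under gate tampering, left open by the compilers of Baig et al., which handle tampering with wires.

## 1 Introduction and Motivation

A circuit is often built by someone other than its designer, who must then decide whether the delivered device computes the right function. Inspecting its wiring is not enough, since the behavior of a gate can be changed without changing the wiring [Becker et al., 2013]. Running it on sample inputs is not enough either, since a malicious change may matter on only one input.

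One response is to design the circuit so that it is easy to test. Baig et al. [2023a] call the result an *efficiently testable circuit*. A compiler enlarges the given circuit slightly, adds a few input and output pins, and produces a short list of tests. Any tampered copy that passes the tests must compute the original function on all inputs. The adversary may tamper with the added circuitry too.

The known compilers allow tampering with any number of *wires*, each of which may be negated or fixed to a constant. The first compiler assumes *conductivity*, meaning that all wires leaving a gate are tampered with in the same way. The second removes this assumption, at the price of random tests and polynomially many extra pins for a constant number of tests [Baig et al., 2023b]. Both leave open the case in which the *gates* may be replaced arbitrarily.

We settle that case with compilers of linear size overhead. We prove that (1) logarithmically many fixed, public tests detect every harmful replacement of gates; (2) a single random test can detect every harmful replacement with constant probability; and (3) in both cases one extra input and one extra output suffice, unless the circuit has very few inputs for its size. Gate tampering includes wire tampering without conductivity, and to our knowledge these bounds are new in that weaker model as well. We begin with an informal account of the difficulty.

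## 2 Testable Circuits

If we could set and read every internal wire, we could check all truth tables in parallel with a constant number of tests. Setting wires is cheap, because many switches can share a control pin. Reading them is harder. They must be funneled into a few outputs, and the adversary controls the funnel.

**Example 1.** Suppose that we observe $N$ wires through a tree of XOR gates, using $t<N$ fixed tests. The values of each wire form a vector in $\mathbb F_2^t$, so some nonempty set of these vectors sums to zero. The adversary makes the tree ignore those wires. Every test still returns the expected parity, and the ignored wires are no longer observed.

Our funnels are verified from the output backward. Each level receives control pins that the levels below it cannot see. While these pins are toggled, the signals arriving from below must stay fixed, however they were computed. A level can then answer correctly only if the arriving bits determine the bits that should have arrived. One bit can determine another nonconstant bit only by being equal to it or to its negation. This passes correctness, up to negation, down one level. The negations that remain at the end turn out to be harmless.

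**Prior Work.** Inserting control and observation points is a classical technique for stuck-at faults [Hayes, 1974; Saluja and Reddy, 1974], and Hayes uses XOR gates as control points. The plan of combining such controls with a funnel that is itself subject to tampering comes from Baig et al.

For a parameter $L$, the compiler of Baig et al. [2023a] uses AND and OR gadgets. It needs $4\cdot2^L$ tests, $L+3$ extra inputs and $2^L$ extra outputs, and it adds about $\log n+Ln^{1/L}$ to the depth. For a parameter $\lambda$, the compiler of Baig et al. [2023b] uses inner products with random vectors. It needs about $n^{1/\lambda}$ extra pins and about $2^{2\lambda}$ tests for constant detection probability. Our two funnels likewise use OR gates and random linear maps. What is new is their arrangement, and an analysis that assumes nothing about the tampered gates.

For an arbitrary fault in a *single* gate, Popkov [2022] realizes every nonconstant function with a test set linear in the number of variables. Tamper-resilient circuits [Ishai et al., 2006] have the different aim of protecting a secret state. In learning-theoretic terms, our test sets play the role of teaching sets [Goldman and Kearns, 1995] for the class of circuits with a given wiring. Fixing the wiring matters, since allowing additional gates can make certification exponentially expensive [Back de Luca and Fountoulakis, 2026].

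## 3 Circuits

A *circuit* is a finite directed acyclic graph whose sources are its *inputs*. Every other vertex is a *gate*. A gate has two ordered incoming wires, possibly from the same vertex, and a *label*, which is any function $\{0,1\}^2\to\{0,1\}$. Unary gates are thus a special case. The *outputs* are one or more designated gates with no outgoing wires. The *size* is the number of vertices, and the *depth* is the length of a longest path. We call auxiliary inputs *pins*. Logarithms are to base 2.

We use two circuits of constant size. The *switch* $S(w;e,r)$ returns $w$ if $e=0$ and $r$ if $e=1$. The *junction* is the three-gate circuit
$$J(a,b;p,q)=(a\oplus p)\vee(b\oplus q).$$

For Boolean functions $a,a'$ on a set $U$, we write $a'\sim a$ *on* $U$ if $a'\oplus a$ is constant on $U$.

## 4 Tampering and Tests

**Definition 1 (Tampering).** A *tampering* of a circuit $E$ is a circuit $E'$ with the same graph and the same outputs, but with arbitrary labels. It *errs* on an input $\tau$ if $E'(\tau)\ne E(\tau)$.

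Primes will denote tampered values. We use two facts repeatedly. First, a tampered subcircuit still computes some function of the wires that enter it. Second, a unary function applied to a wire can be *absorbed* into the label of the gate that reads that wire. A unary function applied to an output can similarly be absorbed into the output gate. In particular, Defn. 1 covers independent tampering with all wires.

**Definition 2 (Tests).** Let $f:\{0,1\}^s\to\{0,1\}^m$. Let $E$ have $s$ *data inputs* and $m$ *data outputs*, and possibly some extra inputs and outputs. Then $E$ *realizes* $f$ if its data outputs compute $f$ when all extra inputs are $0$.

A tampering of such an $E$ is *harmful* if it does not realize $f$. A set of inputs is a *complete test set* if every harmful tampering errs on one of them. A distribution on inputs is *$\delta$-sound* if every harmful tampering errs with probability at least $\delta$.

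The support of a $\delta$-sound distribution with $\delta>0$ is a complete test set. The expected answers to the tests are found by evaluating the design $E$.

Two limitations shape the constructions. The first is that some extra pins are needed.

**Proposition 1.** Without extra inputs or outputs, every complete test set for a realization of $x_1\wedge\dots\wedge x_s$ has at least $s$ elements. Moreover, unless $\mathsf P=\mathsf{NP}$, no polynomial-time compiler produces realizations and complete test sets for all circuits without using extra inputs.

*Proof.* Fixing all wires leaving $x_j$ to $1$ changes the conjunction only at the point whose sole zero is $x_j$. Each of these $s$ points must therefore be tested. For the second claim, let $f$ be computed by a satisfiable single-output circuit. Relabeling the data output by the constant $0$ is harmful, so a complete test set contains a satisfying assignment. ∎

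The second limitation extends Example 1 to every tree-shaped funnel. A *formula* is a single-output circuit in which each gate has at most one outgoing wire. Its inputs may be read any number of times.

**Proposition 2.** For every formula and every set of $t$ tests, some tampering passes all the tests and depends on at most $4^t$ inputs.

*Proof.* Call a wire *live* if the label of the gate reading it depends on it. Among the tamperings that pass, choose one with the fewest live wires. Consider a path of live wires from an input to the output. Let $g_1,\dots,g_\ell$ be the gates on it that have two live incoming wires, numbered from the output. The other gates on the path copy or negate the path value.

Write $w$ for the path argument of $g_i$ and $b_i$ for its other argument. Since the circuit is a formula, relabeling gates on the path does not affect any $b_i$. The label of $g_i$ is either *linear*, of the form $w\oplus b_i\oplus c$, or *nonlinear*, of the form $(w\oplus c')(b_i\oplus c'')\oplus c$. A nonlinear gate *blocks* the tests on which $b_i=c''$. Let $T_i$ be the set of tests blocked by none of $g_1,\dots,g_{i-1}$. Flipping $g_i$ flips the output exactly on $T_i$.

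If a nonlinear $g_i$ blocked no test in $T_i$, we could fix its argument $b_i$ to $1\oplus c''$ and still pass, contrary to minimality. So each nonlinear gate blocks a new test, and there are at most $t$ of them.

To each linear $g_i$ associate the vector in $\mathbb F_2^t$ that equals $b_i$ on $T_i$ and $0$ elsewhere. If there were more than $t$ linear gates, a nonempty set of these vectors would sum to zero. Fixing the corresponding arguments $b_i$ to $0$ would change the output by that sum, again contradicting minimality.

Hence $\ell\le2t$. Following live wires back from the output gives a tree that branches at most $2t$ times on each path. It therefore reaches at most $4^t$ inputs. ∎

## 5 Complete Test Sets

We first specify what a funnel has to do.

**Definition 3 (Monitor).** Let $|U|\le8$ and $N\ge2$, and let $y_1,\dots,y_N:U\to\{0,1\}$ be nonconstant functions, called *signals*. A *$\delta$-monitor* for them consists of a single-output circuit $M(y;z)$ with pins $z$, and a distribution on pairs $(u,z)$, with the following property. For every tampering $M'$ and all $y'_1,\dots,y'_N:U\to\{0,1\}$ such that $y'_j\not\sim y_j$ on $U$ for some $j$,
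$$\Pr\big[M'(y'(u);z)\ne M(y(u);z)\big]\ge\delta .$$

The tampered signals $y'_j$ are arbitrary, except that they may not depend on $z$. Each time we use a monitor, the wiring will guarantee this. Throughout, we take $0<\delta\le1/4$.

**Theorem 1.** Let $f$ be computed by a circuit $C$ with $s$ inputs, size $n$ and depth $d$. From $C$ one can construct, in polynomial time, a realization of $f$ of size $O(n)$ and depth $O(d+\log n)$, together with a complete test set of size $O(\log n)$. The realization can be chosen to have

(a) $2\log n+O(1)$ extra inputs and no extra output; or

(b) one extra input and one extra output, provided $s\ge3\log n$ and $n$ exceeds an absolute constant.

*Proof.* We build a monitor from junctions (Lems. 1 and 2) and use it to check every gate of $C$ (Lem. 3). We then remove the extra output (Lem. 4), which gives (a), and let data inputs serve as pins (Lem. 5), which gives (b). The last three lemmas are stated for arbitrary monitors so that they can be reused in Section 6.

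**Lemma 1.** Let $V$ be a finite set, and let $a,b:V\to\{0,1\}$ both be nonconstant on $W\subseteq V$. Put
$$V^+=\{(v,a(v),b(v)):v\in V\}\ \cup\ \big(W\times\{0,1\}^2\big),$$
and let $c(v,p,q)=J(a(v),b(v);p,q)$. Define $c'$ in the same way from a tampering $J'$ and arbitrary functions $a',b':V\to\{0,1\}$. If $c'\sim c$ on $V^+$, then $a'\sim a$ and $b'\sim b$ on $V$.

*Proof.* Write $J'(a,b;p,q)=G(\varphi(a,p),\psi(b,q))$. After negating $G$ if necessary, we have $c'=c$ on $V^+$.

For each $w\in W$, the function $(p,q)\mapsto c'(w,p,q)$ has exactly one zero, so it depends on both arguments. Hence $\varphi(a'(w),\cdot)$ and $\psi(b'(w),\cdot)$ are bijections, and $G$ has exactly one zero, say $(\alpha,\beta)$. Since $c'(v,a(v),b(v))=0$, it follows that
$$\varphi(a'(v),a(v))=\alpha\qquad\text{for all }v\in V.$$
If $w\in W$ and $a'(v)=a'(w)$, the injectivity of $\varphi(a'(w),\cdot)$ now gives $a(v)=a(w)$.

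Choose $w_0,w_1\in W$ with $a(w_i)=i$. By the preceding sentence, $a'(w_0)\ne a'(w_1)$. Every $v$ therefore has $a'(v)=a'(w_i)$ for exactly one $i$, and then $a(v)=i$. Thus $a'=a\oplus a'(w_0)$ on $V$. The argument for $b$ is the same. ∎

Note that $|V^+|=|V|+3|W|$, that $V^+$ projects onto $V$, and that $c$ is nonconstant on $V^+$. The number of tests thus grows only by an additive constant at each use of the lemma with $|W|$ bounded.

**Lemma 2.** Any $N$ signals have a monitor of size $O(N)$ and depth $O(\log N)$, with $2\log N+O(1)$ pins. Its distribution is uniform on $t=O(\log N)$ pairs, and $\delta=1/t$.

*Proof.* Suppose first that all the signals are the same function $c_0$. Build a complete binary tree of junctions of height $h=\lceil\log N\rceil$, repeating inputs as needed to fill the leaves. All junctions at height $i$ share two pins $p_i,q_i$.

Without tampering, all nodes at height $i$ compute the same function $c_i$ on $U\times\{0,1\}^{2i}$. With tampering, each computes some function on that same domain, because no higher pin reaches it.

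Put $V_0=U$. Obtain $V_i=V_{i-1}^+$ from Lem. 1 with $a=b=c_{i-1}$, taking for $W$ two points at which $c_{i-1}$ differs. Then $|V_h|\le8+6h$. If a tampered node at height $i$ is $\sim c_i$ on $V_i$, then both its children are $\sim c_{i-1}$ on $V_{i-1}$. So if the tampered root is $\sim c_h$ on $V_h$, then every $y'_j\sim c_0$ on $U$.

In general, group equal signals into classes. There are at most $2^8$ classes. Build one tree for each class, sharing the pins $p_i,q_i$ among the trees. Let $V$ be the union of their test sets, with unused pins set to $0$. Every root is nonconstant on $V$.

Now combine the roots one at a time. At each step, use a junction with two fresh pins to join the value accumulated so far to the next root. Replace the current test set by the one given by Lem. 1, with $|W|\le4$. The remaining roots stay nonconstant, because each new test set projects onto the previous one. These steps add $O(1)$ gates, pins and tests in total.

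If the final output is correct on all tests, then applying Lem. 1 backward shows that each tampered root is $\sim$ its intended function on $V$. The same then holds on its own test set, and the first part of the proof applies. ∎

Call a test *plain* if its data input is $0^s$ or $1^s$.

**Lemma 3.** There are $N\le3n$ signals, determined by $C$, such that any $\delta$-monitor $M$ for them with $k$ pins yields a realization of $f$ with $k+5$ extra inputs and one extra output, and a $(\delta/2)$-sound distribution on plain tests. Apart from $M$, the realization has size $O(n)$ and depth $O(d)$. The support grows by at most two tests.

*Proof.* Introduce five pins $e_0,r_0,e_1,r_1,r_2$. For each input $x_v$ of $C$, compute
$$y_v=S(x_v;e_0,r_0).$$
For each gate $v$ with label $g_v$ and predecessors $v_1,v_2$, compute
$$y_{v,i}=S(y_{v_i};e_1,r_i)\quad(i=1,2),\qquad y_v=S\big(g_v(y_{v,1},y_{v,2});e_0,r_0\big).$$
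Each of these equations is implemented by its own *block* of $O(1)$ gates. For each output $v$ of $C$, an identity gate reading $y_v$ is a data output. With all five pins at $0$, the data outputs compute $f$.

Let $U$ consist of the following six assignments, where $a,b\in\{0,1\}$.

| | $x$ | $e_0$ | $r_0$ | $e_1$ | $r_1$ | $r_2$ |
|---|---|---|---|---|---|---|
| $P_{ab}$ | $a^s$ | $0$ | $0$ | $1$ | $a$ | $b$ |
| $Q_a$ | $0^s$ | $1$ | $a$ | $0$ | $0$ | $0$ |

The signals are all the $y_v$ and $y_{v,i}$, regarded as functions on $U$. Each equals $a$ at $Q_a$, so each is nonconstant. Feed them to $M$, whose output is the extra output. With probability $1/2$, draw a test from the distribution of $M$. Otherwise use $Q_0$ or $Q_1$, chosen uniformly, with the pins of $M$ at $0$.

Suppose a tampering errs with probability less than $\delta/2$. The pins of $M$ enter no block, so Defn. 3 applies. It gives constants $\mu_v,\mu_{v,i}$ such that, on $U$,
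$$y'_v=y_v\oplus\mu_v,\qquad y'_{v,i}=y_{v,i}\oplus\mu_{v,i}. \tag{1}$$

Let $F_v$ and $F_{v,i}$ be the functions computed by the tampered blocks when the pins that they read are $0$. The blocks for the $y_v$ read only the pins $e_0,r_0$, which vanish at every $P_{ab}$. The blocks for the $y_{v,i}$ read only the pins $e_1,r_i$, which vanish at every $Q_a$. So (1) gives, for all $a,b$,
$$\begin{aligned}
F_v(a)&=a\oplus\mu_v &&\text{for an input }v,\\
F_v(a\oplus\mu_{v,1},\,b\oplus\mu_{v,2})&=g_v(a,b)\oplus\mu_v &&\text{for a gate }v,\\
F_{v,i}(a\oplus\mu_{v_i})&=a\oplus\mu_{v,i}.
\end{aligned}$$
These equations specify the entire truth tables. By induction along $C$, equation (1) holds for *every* data input $x$ when the five pins are $0$.

Finally, the tests $Q_0$ and $Q_1$ each have probability at least $1/4$, so both are passed. The output gate reading $y'_v$ therefore sends $a\oplus\mu_v$ to $a$. Hence the tampering realizes $f$. ∎

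**Lemma 4.** Let $E$ realize $f$ with one extra output, and let $\mathcal T$ be a $\delta$-sound distribution on $t$ plain tests. Adding three pins and $O(1)$ gates gives a realization with no extra output, and a $(\delta/4)$-sound distribution on at most $2t+8$ plain tests.

*Proof.* Let $o$ be the first data output of $E$ and $w$ its extra output. Using new pins $p,q,e$, replace these two outputs by the single data output
$$S(o\oplus p;\ e,\ w\oplus q).$$
With probability $1/2$, draw the input of $E$ from $\mathcal T$, set $p=q=0$, and choose $e$ uniformly. Otherwise set all inputs of $E$ to $0$ and choose $p,q,e$ uniformly.

Each of the last eight tests has probability at least $1/16\ge\delta/4$. So it suffices to consider a harmful tampering that passes all eight. On those tests, the two tampered XOR gates compute functions $\varphi(p)$ and $\psi(q)$, and the tampered switch satisfies
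$$S'(\varphi(p);0,\psi(q))=p\oplus c,\qquad S'(\varphi(p);1,\psi(q))=q\oplus c'$$
for constants $c,c'$. Hence $\varphi$ and $\psi$ are bijections. It follows that $S'(\alpha;0,\beta)$ depends only on $\alpha$, and that $S'(\alpha;1,\beta)$ depends only on $\beta$.

Thus, when $p=q=0$, the new output is a fixed unary function of $o'$ if $e=0$, and a fixed unary function of $w'$ if $e=1$. Absorb these two functions into the outputs of the tampered copy of $E$. This gives a harmful tampering $E''$ of $E$. Whenever $E''$ errs on an input, the tampered new circuit errs on that input for at least one value of $e$. Its error probability is therefore at least $\frac12\cdot\delta\cdot\frac12$. ∎

**Lemma 5.** Let $E$ realize $f$ with $k\ge1$ extra inputs and no extra output, and let $\mathcal T$ be a $\delta$-sound distribution on plain tests. On $U=\{0,1\}^3$, with coordinates $(e,r,a)$, take $k$ copies of each of the signals $S(a;e,r)$ and $e\wedge a$. Let $M$ be a $\delta$-monitor for these $2k$ signals, with $\ell$ pins.

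If $s\ge k+\ell+1$, then $E$, $M$ and $O(k)$ further gates form a realization of $f$ with one extra input and one extra output. It has a $(\delta/2)$-sound distribution whose support is no larger than those of $\mathcal T$ and $M$ together.

*Proof.* Let $e$ be the new extra input. For $i\le k$, compute in separate blocks
$$\xi_i=S(x_i;e,x_s),\qquad \zeta_i=e\wedge x_i .$$
Give $E$ the data input $(\xi_1,\dots,\xi_k,x_{k+1},\dots,x_s)$ and the extra input $(\zeta_1,\dots,\zeta_k)$. When $e=0$, it receives $(x,0^k)$, so the new circuit realizes $f$. The extra output is
$$M(\xi,\zeta;\ x_{k+1},\dots,x_{k+\ell}).$$

Use each of the following with probability $1/2$.

1. Draw $((e,r,a),z)$ from the distribution of $M$. Set $x_1=\dots=x_k=a$, $(x_{k+1},\dots,x_{k+\ell})=z$ and $x_s=r$. Set all other data inputs to $0$.
2. Draw $(b^s,z)$ from $\mathcal T$. Set $e=1$, $(x_1,\dots,x_k)=z$ and $x_{k+1}=\dots=x_s=b$. Without tampering, $E$ then receives $(b^s,z)$.

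Consider a harmful tampering. The values $\xi'_i$ and $\zeta'_i$ are functions of $(e,x_s,x_i)$ alone. In particular, they do not depend on the inputs that serve as pins of $M$. If one of them is not $\sim$ its intended function on $U$, then tests of the first kind give total error probability at least $\delta/2$.

Otherwise each is correct up to a fixed negation on *all* inputs, since $U$ exhausts the possible values of $(e,x_s,x_i)$. Absorb these negations into the tampered copy of $E$, obtaining a tampering $E''$ of $E$. The tampered data outputs are exactly those of $E''$ on the values that $E$ was meant to receive. So $E''$ is harmful, and tests of the second kind give total error probability at least $\delta/2$. ∎

To finish the proof of the theorem, apply Lem. 3 with the monitor of Lem. 2, and then apply Lem. 4. The resulting circuit has size $O(n)$, depth $O(d+\log n)$, and $k=2\log n+O(1)$ extra inputs. Its test distribution has positive soundness and support of size $O(\log n)$. This proves (a).

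For (b), apply Lem. 5 with a second monitor from Lem. 2, taking $\delta$ to be the smaller of the two soundness parameters. Here $\ell=2\log\log n+O(1)$, so $k+\ell+1\le3\log n\le s$ for large $n$. The bounds on size, depth and support are preserved. Every step is explicit and takes polynomial time. ∎

The monitor of Lem. 2 is a formula, and among formulas it uses the least possible number of tests up to a constant factor. Indeed, if $4^t<N$, then Prop. 2 gives a tampering that passes all $t$ tests and ignores some signal. That signal could be replaced by a constant without detection.

The theorem does not depend on our generous choice of gates or on unbounded fan-out.

**Corollary 1.** Thm. 1 also holds with realizations built from NAND gates and having bounded fan-out.

*Proof.* By Hoover et al. [1984], a circuit of fan-in two, size $n$ and depth $D$ can be given fan-out two by inserting trees of identity gates, with resulting size $O(n)$ and depth $O(D+\log n)$. Do this, and then replace every gate by a NAND circuit of constant size.

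A tampered replacement circuit computes some function of its two arguments. A tampered tree of identity gates applies some unary function to each original wire. So every tampering of the new circuit computes the same function as a tampering of the old one, and the same tests work. ∎

## 6 Randomized Testing

The monitor of Lem. 2 spends separate tests on each of its levels. We now show that all levels can be checked at once, provided the test is drawn after the tampering has been fixed.

**Theorem 2.** Let $C$ and $f$ be as in Thm. 1. One can construct, in polynomial time, a realization of $f$ of size $O(n)$ and depth $O(d+\log n)$, together with a sampler for a $2^{-10}$-sound distribution. The realization can be chosen to have

(a) $O(\log^2n)$ extra inputs and no extra output; or

(b) one extra input and one extra output, provided $s\ge\log^2n$ and $n$ exceeds an absolute constant.

In particular, $O(\log(1/\varepsilon))$ independent tests detect any harmful tampering with probability at least $1-\varepsilon$, regardless of $n$.

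*Proof.* In view of Lems. 3–5, we need a monitor with constant $\delta$ and few pins. Losing a constant factor in $\delta$ at every level would be too costly. We instead pass several bits between levels, and arrange for the losses to be additive and summable.

For random variables $X,Y$ with finite ranges, let
$$\gamma(X\mid Y)=\max_D\Pr[D(Y)=X]$$
be the best probability of guessing $X$ from $Y$. Replacing $Y$ by a function of $Y$ cannot increase $\gamma$. Also, if $X$ is a binary vector and $\rho$ is a vector of the same length independent of $(X,Y)$, then
$$\gamma(X\oplus\rho\mid Y,\rho)=\gamma(X\mid Y).\tag{2}$$

We need two further properties of $\gamma$. The first is a collision estimate for universal hashing [Carter and Wegman, 1979], of the kind used in the leftover hash lemma [Impagliazzo et al., 1989].

**Lemma 6.** Let $X$ take values in $\mathbb F_2^K$, and let $H$ be a uniform $w\times K$ matrix independent of $(X,Y)$. Then
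$$\gamma(HX\mid Y,H)\le\gamma(X\mid Y)+2^{-w/2}.$$

*Proof.* Condition on a value of $Y$. Let $p$ be the resulting distribution of $X$, and let $p^*=\max_xp_x$. For each $H$, let $m_H\ge p^*$ be the largest mass of a fiber of $H$, and put
$$c_H=\sum_{x\ne\tilde x,\ Hx=H\tilde x}p_xp_{\tilde x},$$
where the sum is over ordered pairs. Expanding the square of the mass of the heaviest fiber gives $m_H^2\le p^*m_H+c_H$. Hence $(m_H-p^*)^2\le c_H$. Since $\mathbb E\,c_H\le2^{-w}$, Jensen's inequality gives $\mathbb E\,m_H\le p^*+2^{-w/2}$. Now average over $Y$. ∎

The second property prevents the adversary from hiding information about one group of wires on its neighbors. It holds because the neighbors have no capacity to spare.

**Lemma 7.** Let $X,X'$ be functions of a random variable $\Omega$. Let $R$ be uniform on a finite set $Z$ and independent of $\Omega$. Let $R'$ be a function of $(\Omega,R)$ with values in the same set $Z$. Then
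$$\gamma(X\mid X')\ge\gamma\big((X,R)\mid X',R'\big).$$

*Proof.* Let $D=(D_1,D_2)$ attain the right side, and fix a value of $\Omega$. Call $r\in Z$ *good* if $D(X',R'(r))=(X,r)$. The map $r\mapsto R'(r)$ is injective on good values, because $D_2$ recovers $r$. Each image $\zeta$ of a good value satisfies $D_1(X',\zeta)=X$.

So the fraction of $\zeta\in Z$ with $D_1(X',\zeta)=X$ is at least the fraction of good $r$. Averaging over $\Omega$, we find a fixed $\zeta$ for which $D_1(\cdot,\zeta)$ guesses $X$ from $X'$ with the required probability. ∎

**Lemma 8.** Any $N\ge4$ signals have a $(1/64)$-monitor of size $O(N)$ and depth $O(\log N)$, with $O(\log N\,(\log\log N)^3)$ pins. Its distribution on pairs $(u,z)$ is uniform.

*Proof.* Put $w_0=1$, and $w_i=8+\lceil4\log(i+1)\rceil$ for $i\ge1$. Then
$$\sum_{i\ge1}2^{-w_i/2}\le\frac1{16}\sum_{i\ge1}\frac1{(i+1)^2}<\frac1{16}.\tag{3}$$

Form a tree whose level $0$ consists of the $N$ signals. To obtain level $i$, divide level $i-1$ into groups of $w_i$ nodes, the last group possibly smaller, and give each group a parent. Stop at the first level $L$ that has a single node. Let $j(v)$ be the position of a node $v$ in its group, with $j(v)=1$ at the root.

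The pins are the entries of

- a matrix $H_i\in\mathbb F_2^{\,w_i\times w_iw_{i-1}}$ for each $1\le i\le L$;
- a *mask* $\rho_{i,j}\in\mathbb F_2^{w_i}$ for each $0\le i\le L$ and $1\le j\le w_{i+1}$;
- a vector $\lambda\in\mathbb F_2^{w_L}$.

Each node $v$ at level $i$ has its own block of gates, which computes a vector $A_v\in\mathbb F_2^{w_i}$:
$$A_v=y_v\oplus\rho_{0,j(v)}\quad(i=0),\qquad A_v=H_iB_v\oplus\rho_{i,j(v)}\quad(i\ge1).$$
Here $B_v$ is the concatenation of the vectors of the children of $v$, and surplus columns of $H_i$ are ignored. A block reads only the values appearing in its equation. A final block outputs the inner product $\langle\lambda,A_{\rm root}\rangle$.

For $i<L$ we have $w_1\cdots w_i<N$, and level $i$ has $\lceil N/(w_1\cdots w_i)\rceil\le2N/2^i$ nodes. Thus $L=O(\log N)$ and $w_{L+1}=O(\log\log N)$. The number of pins is $O(Lw_{L+1}^3)$, as claimed. A block at level $i$ uses $O(w_i^2)$ gates per child and has depth $O(\log w_i)$. The total size is therefore $O(N\sum_i2^{-i}w_i^2)=O(N)$, and the total depth is $O(\sum_{i\le L}\log w_i)=O(\log N)$.

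Now suppose that a tampering, supplied with signals $y'_v$, errs with probability $\varepsilon<1/64$. Let $A'_v$ and $B'_v$ be the values on the wires meant to carry $A_v$ and $B_v$. We bound $\gamma(A_v\mid A'_v)$ from the root downward.

*The root.* Write $A,A'$ for the two vectors at the root. The tampered output is some function $\Phi(A',\lambda)$, and $\lambda$ is independent of $(A,A')$. Let $D(A')$ be a vector whose linear form is nearest to $\Phi(A',\cdot)$ in Hamming distance. Distinct linear forms disagree on half their arguments. So whenever $A\ne D(A')$, the function $\Phi(A',\cdot)$ disagrees with $\langle\cdot,A\rangle$ on at least a quarter of them. Therefore
$$\gamma(A\mid A')\ge1-4\varepsilon>15/16.\tag{4}$$

*From a node to its children jointly.* Let $v$ be at level $i\ge1$. The value $A'_v$ is a function of $(B'_v,H_i,\rho_{i,j(v)})$. No pin of level $i$ reaches a lower level, so $H_i$, $\rho_{i,j(v)}$ and the pair $(B_v,B'_v)$ are mutually independent. By (2) and Lem. 6,
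$$\gamma(A_v\mid A'_v)\le\gamma(H_iB_v\mid B'_v,H_i)\le\gamma(B_v\mid B'_v)+2^{-w_i/2}.\tag{5}$$

*From the children jointly to one child.* Fix a child $c$ of $v$. Let $\Omega$ consist of $u$ and all pins except the masks of the other children of $v$. Both $A_c$ and $A'_c$ are functions of $\Omega$, because the omitted masks do not enter the subtree of $c$.

Let $R$ and $R'$ be the concatenated intended and tampered vectors of the other children. They have the same length. For fixed $\Omega$, the vector $R$ is a translate of the omitted masks. So $R$ is uniform and independent of $\Omega$, and $(\Omega,R)$ determines $R'$. By Lem. 7,
$$\gamma(A_c\mid A'_c)\ge\gamma(B_v\mid B'_v).\tag{6}$$

*The leaves.* By (3)–(6), every leaf $v$ has $\gamma(A_v\mid A'_v)>7/8$. The value $A'_v$ is a function of $y'_v$ and the mask of $v$, so (2) gives $\gamma(y_v\mid y'_v)>7/8$. Since $u$ is uniform on at most eight points, some unary function sends $y'_v(u)$ to $y_v(u)$ for every $u\in U$. As $y_v$ is nonconstant, that function is the identity or negation. Hence $y'_v\sim y_v$ on $U$ for every leaf $v$. ∎

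Apply Lems. 3 and 4 with this monitor. The result has the required size and depth, and its test distribution is $2^{-9}$-sound. It has $k=O(\log n\,(\log\log n)^3)$ extra inputs and no extra output, which proves (a).

For (b), apply Lem. 5 with a second monitor from Lem. 8. This monitor has $\ell=O(\log^2k)$ pins, so $k+\ell+1\le\log^2n\le s$ for large $n$. The resulting distribution is $2^{-10}$-sound. ∎

The proof of Cor. 1 applies to Thm. 2 without change.

## 7 Conclusion and Future Work

Once the wiring of a suitably designed circuit is known to be right, the function it computes can be certified from very little input-output behavior. Logarithmically many public tests give certainty, and constantly many random tests give any fixed level of confidence. The cost is a constant factor in size, a depth of $O(d+\log n)$ and, when there are enough data inputs, two pins. We have not tried to optimize the constants.

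The main remaining question is whether $\Omega(\log n)$ fixed tests are necessary when the number of outputs is bounded. Prop. 2 proves this for monitors that are formulas. We do not have a lower bound for arbitrary realizations, where changing one gate can affect several paths to the output.

A second question concerns the last pin. Prop. 1 shows that an efficient compiler needs an extra input unless $\mathsf P=\mathsf{NP}$, and Thm. 1(a) avoids the extra output by using logarithmically many extra inputs. We do not know whether a constant number of extra inputs and no extra output suffice.

Finally, tampered gates in our model have no memory. A gate that counts its invocations could behave correctly until testing is over, so testing in advance cannot exclude it. It would be useful to know whether the randomized construction can handle such gates when tests are interleaved with ordinary use.

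## References

[Back de Luca and Fountoulakis, 2026] A. Back de Luca and K. Fountoulakis. Certification from examples is hard for circuits and transformers under minimal overparametrization. arXiv:2605.22964, 2026.

[Baig et al., 2023a] M. A. Baig, S. Chakraborty, S. Dziembowski, M. Gałązka, T. Lizurej, and K. Pietrzak. Efficiently testable circuits. In *ITCS*, LIPIcs 251, pages 10:1–10:23, 2023.

[Baig et al., 2023b] M. A. Baig, S. Chakraborty, S. Dziembowski, M. Gałązka, T. Lizurej, and K. Pietrzak. Efficiently testable circuits without conductivity. In *TCC*, 2023.

[Becker et al., 2013] G. T. Becker, F. Regazzoni, C. Paar, and W. P. Burleson. Stealthy dopant-level hardware Trojans. In *CHES*, 2013.

[Carter and Wegman, 1979] J. L. Carter and M. N. Wegman. Universal classes of hash functions. *Journal of Computer and System Sciences*, 18(2):143–154, 1979.

[Goldman and Kearns, 1995] S. A. Goldman and M. J. Kearns. On the complexity of teaching. *Journal of Computer and System Sciences*, 50(1):20–31, 1995.

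[Hayes, 1974] J. P. Hayes. On modifying logic networks to improve their diagnosability. *IEEE Transactions on Computers*, C-23(1):56–62, 1974.

[Hoover et al., 1984] H. J. Hoover, M. M. Klawe, and N. J. Pippenger. Bounding fan-out in logical networks. *Journal of the ACM*, 31(1):13–18, 1984.

[Impagliazzo et al., 1989] R. Impagliazzo, L. A. Levin, and M. Luby. Pseudo-random generation from one-way functions. In *STOC*, 1989.

[Ishai et al., 2006] Y. Ishai, M. Prabhakaran, A. Sahai, and D. Wagner. Private circuits II: Keeping secrets in tamperable circuits. In *EUROCRYPT*, 2006.

[Popkov, 2022] K. A. Popkov. Short single fault detection tests for logic networks under arbitrary faults of gates. *Prikladnaya Diskretnaya Matematika*, 55:59–76, 2022.

[Saluja and Reddy, 1974] K. K. Saluja and S. M. Reddy. On minimally testable logic networks. *IEEE Transactions on Computers*, C-23(5):552–554, 1974.
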